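\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\re}{Re}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
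\newcommand{\setto}{\rightrightarrows}
\newcommand{\wto}{\rightharpoonup}

\title{A multirate Davis--Yin splitting algorithm\\ with arbitrarily large stepsizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Davis--Yin algorithm finds a zero of $A+B+T$ with a stepsize that is limited by the cocoercivity constant of $T$. We remove this limit for the resolvent of $A$ when $B$ is a subdifferential and $T$ is a gradient. It suffices to divide the forward-backward half of each iteration into several short steps. The resulting algorithm converges weakly for every stepsize and every maximally monotone $A$. It keeps one vector between iterations and solves no subproblem. With backtracking, it needs neither the value nor the existence of a cocoercivity constant. As a consequence, we show that the communication acceleration of ProxSkip does not depend on randomization: the unmodified SCAFFOLD method with exact gradients needs only $O(\sqrt{\kappa}\log(1/\varepsilon))$ rounds on all smooth strongly convex problems with condition number $\kappa$. We also prove that the assumptions on $B$ and $T$ cannot be dropped, and that ADMM with $m$ warm-started inner steps can fail to converge for every $m\geq 2$.
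\end{abstract}

\section{Introduction}

A splitting algorithm treats each part of a problem with the operation that suits it. These operations may have very different costs. One of them can be a matrix decomposition or a round of communication, while the others are cheap. One would then like to perform the expensive operation rarely, and to make a long step each time it is performed.

We study this possibility for the problem
\begin{equation}\label{eq:problem}
\text{find } x\in\Hi \text{ such that } 0\in(A+B+T)(x),
\end{equation}
where $A$ and $B$ are maximally monotone operators on a Hilbert space $\Hi$ and $T$ is $\beta$-cocoercive. The algorithm of Davis and Yin~\cite{DY} can be written as
\begin{equation}\label{eq:DY}
\left\{\begin{aligned}
u_k&=J_{\gamma A}(x_k),\qquad a_k=(x_k-u_k)/\gamma,\\
v_k&=J_{\gamma B}\bigl(u_k-\gamma T(u_k)-\gamma a_k\bigr),\\
x_{k+1}&=x_k+\lambda_k(v_k-u_k).
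\end{aligned}\right.
\end{equation}
They proved convergence for $\gamma<2\beta$. Arag\'on-Artacho and Torregrosa-Bel\'en~\cite{AT}, and independently Dao and Phan~\cite{DaoPhan}, extended the range to $\gamma<4\beta$, with relaxation parameters bounded by $2-\gamma/(2\beta)$. As pointed out in~\cite{AT}, the effective stepsize $\gamma\lambda_k$ still cannot exceed $2\beta$, and $\beta$ itself is seldom known exactly. Thus, the resolvent of $A$ has to be evaluated at a pace dictated by $T$.

In this paper we show that this restriction disappears when $B=\partial g$ and $T=\nabla h$ for convex functions $g$ and $h$. The second line of~\eqref{eq:DY} is a forward-backward step of length $\gamma$ from $u_k$, in which $a_k$ is frozen. We replace it by $m$ such steps of length $\tau=\gamma/m$:
\begin{equation}\label{eq:intro}
v_k=\bigl(J_{\tau B}\circ(\Id-\tau T-\tau a_k)\bigr)^m(u_k).
\end{equation}
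Nothing else is changed. We call the result the \emph{multirate Davis--Yin algorithm}, and we prove the following.
\begin{enumerate}[(i)]
\item It converges weakly for every $\gamma>0$ and every $m>\gamma/\beta$. If the inner steps are found by backtracking, $T$ only has to be Lipschitz continuous on bounded sets. For minimization problems, the number of resolvents of $A$ needed to reach a given accuracy is bounded independently of $\beta$ (Theorem~\ref{t:main} and Corollary~\ref{c:rules}).
\item It extends to problems in which $A$ is composed with a linear operator. When $B=0$ and $h$ is strongly convex with condition number $\kappa$, the number of resolvents of $A$ grows like $\sqrt\kappa$ instead of $\kappa$, although no momentum is used (Theorem~\ref{t:composite}).
\item Neither $B$ nor $T$ can be taken as general as in~\eqref{eq:DY}. For general $B$, no fixed combination of short steps can replace the long one (Example~\ref{ex:T} and Proposition~\ref{p:impossible}).
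\end{enumerate}

Item (ii) settles a question from distributed optimization. If $A$ is the normal cone to the consensus subspace, $B=0$ and $\lambda_k=1$, our algorithm is the SCAFFOLD method~\cite{Scaffold} with exact gradients and full participation, and each resolvent of $A$ is a round of communication. The analyses of this method that we know, such as~\cite{LED,Scaffold,Mangold}, require $m\tau=O(\beta)$ unless the local functions are quadratic or similar to each other. They give $O(\kappa\log(1/\varepsilon))$ rounds, which is no better than gradient descent. Mishchenko, Malinovsky, Stich and Richt\'arik~\cite{ProxSkip} obtained $O(\sqrt\kappa\log(1/\varepsilon))$ rounds in expectation with ProxSkip, in which the number of local steps is a geometric random variable. Condat and Richt\'arik~\cite{RandProx} then identified ProxSkip as a randomized primal-dual Davis--Yin method. To our knowledge, it has remained open whether the same acceleration holds with a fixed number of local steps. Corollary~\ref{c:scaffold} shows that it does, and on arbitrary networks.

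Inner loops have a long history in splitting methods. Usually they approximate a resolvent, up to a summable error~\cite{EB} or a relative one~\cite{AlvesGeremia,EY}. Prescribed numbers of inner steps have been justified for linear subproblems~\cite{BrediesSun}, with averaging of the inner iterates~\cite{ChenLoris,LanLeeZhou}, and under strong convexity~\cite{LiuXuYin,Sadiev}. In particular, \cite{Sadiev} reaches the order $\sqrt\kappa$ with a different deterministic method, which solves proximal subproblems to sufficient accuracy. The loop~\eqref{eq:intro} does not approximate a resolvent: it discretizes a gradient flow over a time interval of length $\gamma$. Nor is it safe, in general, to fix the length of an inner loop. We show in Theorem~\ref{t:admm} that the alternating direction method of multipliers (ADMM) can fail with any fixed number $m\geq2$ of inner steps, although it converges with one inner step and with exact subproblems.

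Other ways of relaxing the stepsize rule have also been studied. The methods in~\cite{Atenas,PedregosaGidel} vary a single stepsize, which remains common to the three operators. For $T=0$ and two subdifferentials, the two resolvents may have different stepsizes~\cite{Nilsson,Santamaria}.

A small example shows what can be gained. Let $A$ be the normal cone to $\R\times\{0\}$ in $\R^2$, let $B=0$, and let $h(s,t)=(\mu s^2+t^2)/2$ for a small $\mu>0$, so that $\beta=1$. An iteration of~\eqref{eq:DY} multiplies the first coordinate by $1-\gamma\lambda_k\mu\geq1-2\mu$. The multirate iteration with $\tau=\lambda_k=1$ is
$$(s,t)\mapsto\bigl((1-\mu)^m s,\ (1-1/m)\,t\bigr).$$
For $m\approx1/\sqrt\mu$, both factors are close to $1-\sqrt\mu$.

Section~\ref{s:prelim} collects the notation and the facts that we use. The convergence results are proved in Section~\ref{s:main}. Section~\ref{s:examples} contains the application to distributed optimization and the counterexamples, and Section~\ref{s:conclusions} has some closing comments.

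\section{Preliminaries}\label{s:prelim}

The symbols $\Hi$ and $\Gi$ stand for real Hilbert spaces, and $\to$ and $\wto$ for strong and weak convergence. We write $\gra A$ and $\zer A$ for the graph and the set of zeros of $A:\Hi\setto\Hi$. Our terminology is that of~\cite{BC}.

\begin{definition}
An operator $A:\Hi\setto\Hi$ is \emph{monotone} if $\langle a-a',u-u'\rangle\geq0$ for all $(u,a),(u',a')\in\gra A$. It is \emph{maximally monotone} if, in addition, it has no proper monotone extension. An operator $T:\Hi\to\Hi$ is \emph{$\beta$-cocoercive}, with $\beta>0$, if
$$\langle T(x)-T(y),x-y\rangle\geq\beta\|T(x)-T(y)\|^2\quad\forall x,y\in\Hi.$$
\end{definition}

By Minty's theorem, a monotone operator $A$ is maximally monotone if and only if $\Id+\gamma A$ is surjective for some, or equivalently every, $\gamma>0$. Its \emph{resolvent} $J_{\gamma A}:=(\Id+\gamma A)^{-1}$ is then single-valued and nonexpansive. The subdifferential $\partial g$ of a proper, lower semicontinuous (lsc) and convex function is maximally monotone, and $J_{\gamma\partial g}=\prox_{\gamma g}$. If $g$ is the indicator function $\iota_C$ of a nonempty closed convex set, then $\partial g$ is the normal cone $N_C$ and its resolvent is the projector $P_C$.

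\begin{definition}
The \emph{Bregman distance} of a convex and Fr\'echet differentiable function $h:\Hi\to\R$ is
$$D_h(y,x):=h(y)-h(x)-\langle\nabla h(x),y-x\rangle\geq0.$$
The function $h$ is \emph{$\mu$-strongly convex} if $D_h(y,x)\geq\frac\mu2\|y-x\|^2$ for all $x,y\in\Hi$.
\end{definition}

\begin{proposition}\label{p:smooth}
Let $h:\Hi\to\R$ be convex and Fr\'echet differentiable, and let $x,y\in\Hi$.
\begin{enumerate}[(i)]
\item If $\nabla h$ is $L$-Lipschitz continuous on the segment $[x,y]$, then $D_h(y,x)\leq\frac L2\|y-x\|^2$.
\item The gradient $\nabla h$ is $\beta$-cocoercive if and only if it is $\frac1\beta$-Lipschitz continuous. In this case, $D_h(y,x)\geq\frac\beta2\|\nabla h(y)-\nabla h(x)\|^2$.
\item If $g$ is proper, lsc and convex, then $\partial(g+h)=\partial g+\nabla h$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), integrate along the segment. For (ii) and (iii), see~\cite[Theorem~18.15 and Corollary~16.48]{BC}.
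\end{proof}

A sequence $(x_k)_{k\in\N}$ is \emph{Fej\'er monotone} with respect to a nonempty set $C$ if $(\|x_k-x\|)_{k\in\N}$ is nonincreasing for each $x\in C$.

\begin{proposition}\label{p:Fejer}
If a sequence is Fej\'er monotone with respect to $C$ and all its weak sequential cluster points lie in $C$, then it has a weak limit in $C$.
\end{proposition}
\begin{proof}
See~\cite[Theorem~5.5]{BC}.
\end{proof}

\section{Multirate Davis--Yin splitting algorithm}\label{s:main}

In this section $A$ is maximally monotone, $g:\Hi\to{]-\infty,+\infty]}$ is proper, lsc and convex, and $h:\Hi\to\R$ is convex and Fr\'echet differentiable. We put
$$B:=\partial g,\qquad T:=\nabla h,\qquad \psi:=g+h,$$
so that $\partial\psi=B+T$. Cocoercivity of $T$ is assumed only where stated. For $\gamma>0$, let
\begin{equation}\label{eq:Omega}
\Omega_\gamma:=\{u+\gamma a:\ a\in A(u),\ -a\in(B+T)(u)\}.
\end{equation}
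Since $a\in A(u)$ is equivalent to $u=J_{\gamma A}(u+\gamma a)$, we have $J_{\gamma A}(\Omega_\gamma)=\zer(A+B+T)$. The set $\Omega_\gamma$ is the set of fixed points of~\eqref{eq:DY}, see~\cite[Lemma~3.1]{AT}.

\begin{definition}\label{def:path}
Let $u,a\in\Hi$, $\gamma>0$ and $\theta\in{]0,1]}$. A \emph{forward-backward path} of duration $\gamma$ from $u$ with shift $a$ is a finite sequence
\begin{equation}\label{eq:path}
v^0=u,\qquad v^{j+1}=J_{\tau_jB}\bigl(v^j-\tau_jT(v^j)-\tau_ja\bigr),\quad j=0,\ldots,m-1,
\end{equation}
where the $\tau_j$ are positive and $\tau_0+\cdots+\tau_{m-1}=\gamma$. It is \emph{$\theta$-admissible} if
\begin{equation}\label{eq:test}
2\tau_jD_h(v^{j+1},v^j)\leq\theta\|v^{j+1}-v^j\|^2,\quad j=0,\ldots,m-1.
\end{equation}
\end{definition}

If $T$ is $\beta$-cocoercive, then~\eqref{eq:test} holds whenever $\tau_j\leq\theta\beta$, by Proposition~\ref{p:smooth}.

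The next lemma says that the endpoint of an admissible path satisfies an inequality similar to that of a proximal step of length $\gamma$. The computation is the one behind the $O(1/k)$ rate in~\cite[Theorem~3.1]{BeckTeboulle}. What matters here is to keep the final distance, and to compare with points that do not minimize $\psi+\langle a,\cdot\rangle$.

\begin{lemma}\label{l:path}
Let~\eqref{eq:path} be a $\theta$-admissible path with endpoint $v:=v^m$. Set $d_j:=v^{j+1}-v^j$ and $s_j:=\sum_{i<j}\tau_i$. Then, for every $y\in\dom g$,
\begin{multline}\label{eq:key}
2\gamma\bigl(\psi(v)-\psi(y)+\langle a,v-y\rangle\bigr)+\|v-y\|^2\\
+\sum_{j=0}^{m-1}\Bigl(2\tau_jD_h(y,v^j)+\Bigl(1-\theta+\frac{s_j}{\tau_j}\Bigr)\|d_j\|^2\Bigr)\leq\|u-y\|^2.
\end{multline}
\end{lemma}

\begin{proof}
Let $\varphi:=\psi+\langle a,\cdot\rangle$. By~\eqref{eq:path}, $-d_j/\tau_j-T(v^j)-a\in\partial g(v^{j+1})$, so
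$$g(v^{j+1})-g(y)\leq\langle d_j/\tau_j+T(v^j)+a,\,y-v^{j+1}\rangle.$$
From the definition of $D_h$,
$$h(v^{j+1})-h(y)=D_h(v^{j+1},v^j)-D_h(y,v^j)-\langle T(v^j),y-v^{j+1}\rangle.$$
We add these two relations and multiply by $2\tau_j$. Using~\eqref{eq:test} and the identity
$2\langle d_j,y-v^{j+1}\rangle=\|v^j-y\|^2-\|v^{j+1}-y\|^2-\|d_j\|^2$, we get
\begin{equation}\label{eq:onestep}
2\tau_j\bigl(\varphi(v^{j+1})-\varphi(y)\bigr)+2\tau_jD_h(y,v^j)+(1-\theta)\|d_j\|^2\leq\|v^j-y\|^2-\|v^{j+1}-y\|^2.
\end{equation}
For $j\geq1$ we have $v^j\in\dom g$, so we may take $y=v^j$ in~\eqref{eq:onestep}. After multiplying by $s_j/\tau_j$, and since $2-\theta\geq1$, this gives
\begin{equation}\label{eq:descent}
2s_j\bigl(\varphi(v^{j+1})-\varphi(v^j)\bigr)+\frac{s_j}{\tau_j}\|d_j\|^2\leq0.
\end{equation}
As $s_{j+1}=s_j+\tau_j$ and $s_m=\gamma$,
$$\sum_{j=0}^{m-1}\tau_j\bigl(\varphi(v^{j+1})-\varphi(y)\bigr)+\sum_{j=1}^{m-1}s_j\bigl(\varphi(v^{j+1})-\varphi(v^j)\bigr)=\gamma\bigl(\varphi(v)-\varphi(y)\bigr).$$
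Hence, \eqref{eq:key} is the sum of all the inequalities~\eqref{eq:onestep} and~\eqref{eq:descent}.
\end{proof}

In~\eqref{eq:key}, the shift $a$ is paired with the endpoint $v$, and not with an average of the path. This will let us complete a square.

\begin{theorem}[Multirate Davis--Yin splitting]\label{t:main}
Suppose that $\zer(A+B+T)\neq\emptyset$. Let $\gamma>0$ be arbitrary, let $\theta\in{]0,1[}$, and let $(\lambda_k)_{k\in\N}$ be a sequence in $]0,1]$ with $\inf_k\lambda_k>0$. Given $x_0\in\Hi$, let
\begin{equation}\label{eq:MDY}
\left\{\begin{aligned}
u_k&=J_{\gamma A}(x_k),\qquad a_k=(x_k-u_k)/\gamma,\\
v_k&=\text{endpoint of a $\theta$-admissible path of duration $\gamma$ from $u_k$ with shift $a_k$},\\
x_{k+1}&=x_k+\lambda_k(v_k-u_k),
\end{aligned}\right.
\end{equation}
and let $m_k$ be the number of steps of the $k$-th path. Then $(x_k)_{k\in\N}$ is Fej\'er monotone with respect to $\Omega_\gamma$, and the following hold.
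\begin{enumerate}[(i)]
\item If $(m_k)_{k\in\N}$ is bounded, then $x_k\wto\bar x\in\Omega_\gamma$, $v_k-u_k\to0$, and $(u_k)_{k\in\N}$ and $(v_k)_{k\in\N}$ converge weakly to
$$\bar u=J_{\gamma A}(\bar x)\in\zer(A+B+T).$$
These two sequences converge strongly if $A$ is strongly monotone or $\psi$ is strongly convex.
\item Let $A=\partial f$, where $f:\Hi\to\R$ is convex and $G$-Lipschitz continuous, and let $\lambda_k=1$ for all $k$. Then, for every $\bar u\in\zer(A+B+T)$ and $N\geq1$, the average $\hat v_N:=\frac1N\sum_{k=0}^{N-1}v_k$ satisfies
\begin{equation}\label{eq:rate}
(f+g+h)(\hat v_N)-\min(f+g+h)\leq\frac{\|u_0-\bar u\|^2+4\gamma^2G^2}{2\gamma N}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Take any $\bar x=\bar u+\gamma\bar a\in\Omega_\gamma$, with $\bar a\in A(\bar u)$ and $-\bar a\in\partial\psi(\bar u)$. Put $w_k:=v_k-u_k$ and
$$\Delta_k:=\bigl(\psi(v_k)-\psi(\bar u)+\langle\bar a,v_k-\bar u\rangle\bigr)+\langle a_k-\bar a,u_k-\bar u\rangle.$$
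Both terms of $\Delta_k$ are nonnegative, the second one because $a_k\in A(u_k)$. The increments of the $k$-th path add up to $w_k$, so their squared norms add up to at least $\|w_k\|^2/m_k$. Lemma~\ref{l:path} with $y=\bar u$ therefore gives
\begin{multline*}
2\gamma\bigl(\psi(v_k)-\psi(\bar u)+\langle\bar a,v_k-\bar u\rangle\bigr)+\frac{1-\theta}{m_k}\|w_k\|^2\\
+\|v_k-\bar u\|^2+2\gamma\langle a_k-\bar a,v_k-\bar u\rangle\leq\|u_k-\bar u\|^2.
\end{multline*}
We add $\gamma^2\|a_k-\bar a\|^2+2\gamma\langle a_k-\bar a,u_k-\bar u\rangle$ to both sides and obtain
$$\|v_k+\gamma a_k-\bar x\|^2+2\gamma\Delta_k+\frac{1-\theta}{m_k}\|w_k\|^2\leq\|x_k-\bar x\|^2.$$
Since $x_{k+1}=(1-\lambda_k)x_k+\lambda_k(v_k+\gamma a_k)$, convexity of the squared norm yields
\begin{equation}\label{eq:Fejer}
\|x_{k+1}-\bar x\|^2+\lambda_k\Bigl(2\gamma\Delta_k+\frac{1-\theta}{m_k}\|w_k\|^2\Bigr)\leq\|x_k-\bar x\|^2.
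\end{equation}
This proves Fej\'er monotonicity. By the monotonicity of $A$, we also have
\begin{equation}\label{eq:bounded}
\|u_k-\bar u\|^2+\gamma^2\|a_k-\bar a\|^2\leq\|x_k-\bar x\|^2,
\end{equation}
so $(u_k,a_k)_{k\in\N}$ is bounded.

(i): Summing~\eqref{eq:Fejer} over $k$ shows that $w_k\to0$ and $\Delta_k\to0$. Let $(\hat u,\hat a)$ be a weak sequential cluster point of $(u_k,a_k)_{k\in\N}$. Fix $y\in\dom g$ and $(u',a')\in\gra A$. By Lemma~\ref{l:path},
$$\psi(v_k)-\psi(y)+\langle a_k,u_k-y\rangle\leq e_k:=\frac{\|u_k-y\|^2-\|v_k-y\|^2}{2\gamma}-\langle a_k,w_k\rangle,$$
and $e_k\to0$. Monotonicity of $A$ gives $\langle a_k,u_k\rangle\geq\langle a_k,u'\rangle+\langle a',u_k-u'\rangle$, whence
$$\psi(v_k)-\psi(y)+\langle a_k,u'-y\rangle+\langle a',u_k-u'\rangle\leq e_k.$$
Along the chosen subsequence, $v_k\wto\hat u$. As $\psi$ is weakly lsc, we can pass to the limit and rearrange to get
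\begin{equation}\label{eq:limit}
\psi(\hat u)-\psi(y)+\langle\hat a,\hat u-y\rangle\leq\langle\hat a-a',\hat u-u'\rangle.
\end{equation}
In particular, $\hat u\in\dom g$. Taking $y=\hat u$ in~\eqref{eq:limit} and using the maximality of $A$, we find that $\hat a\in A(\hat u)$. Taking then $(u',a')=(\hat u,\hat a)$, we find that $-\hat a\in\partial\psi(\hat u)$. Thus,
$$\hat u+\gamma\hat a\in\Omega_\gamma\quad\text{and}\quad\hat u=J_{\gamma A}(\hat u+\gamma\hat a).$$
Every weak sequential cluster point of $(x_k)_{k\in\N}$ has the form $\hat u+\gamma\hat a$. By Proposition~\ref{p:Fejer}, $(x_k)_{k\in\N}$ has a weak limit in $\Omega_\gamma$, which we now take as $\bar x$. Then $\bar u=J_{\gamma A}(\bar x)$ is the only weak sequential cluster point of $(u_k)_{k\in\N}$, so $u_k\wto\bar u$ and $v_k\wto\bar u$. Under either of the additional assumptions, $\Delta_k$ dominates a positive multiple of $\|u_k-\bar u\|^2$ or of $\|v_k-\bar u\|^2$, and strong convergence follows.

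(ii): For $q\in\Hi$, set $W_k:=\|u_k-\bar u\|^2+\gamma^2\|a_k-q\|^2$. We apply Lemma~\ref{l:path} with $y=\bar u$, discard the sum, and add $\gamma^2\|a_k-q\|^2$ to both sides:
$$2\gamma\bigl(\psi(v_k)-\psi(\bar u)+\langle q,v_k-\bar u\rangle\bigr)+\|v_k-\bar u+\gamma(a_k-q)\|^2\leq W_k.$$
Since $v_k+\gamma a_k=x_{k+1}=u_{k+1}+\gamma a_{k+1}$ and $a_{k+1}\in\partial f(u_{k+1})$, the squared norm equals
$$W_{k+1}+2\gamma\langle a_{k+1}-q,u_{k+1}-\bar u\rangle\geq W_{k+1}+2\gamma\bigl(f(u_{k+1})-f(\bar u)-\langle q,u_{k+1}-\bar u\rangle\bigr).$$
We sum over $k=0,\ldots,N-1$ and use convexity. With $\hat u_N:=\frac1N\sum_{k=1}^Nu_k$, the result is
$$\psi(\hat v_N)+f(\hat u_N)+\langle q,\hat v_N-\hat u_N\rangle-(f+\psi)(\bar u)\leq\frac{W_0}{2\gamma N}.$$
Choose $q\in\partial f(\hat v_N)$. Then $f(\hat u_N)+\langle q,\hat v_N-\hat u_N\rangle\geq f(\hat v_N)$ and $\|a_0-q\|\leq2G$. As $\bar u$ minimizes $f+\psi$, this proves~\eqref{eq:rate}.
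\end{proof}

Admissible paths with a bounded number of steps are easy to produce.

\begin{corollary}\label{c:rules}
Suppose that $\zer(A+B+T)\neq\emptyset$, let $\gamma>0$, and let $(\lambda_k)_{k\in\N}$ be as in Theorem~\ref{t:main}. Under either of the following rules, the paths in~\eqref{eq:MDY} are admissible and $(m_k)_{k\in\N}$ is bounded, so all the conclusions of that theorem apply.
\begin{enumerate}[(i)]
\item The operator $T$ is $\beta$-cocoercive, and every path has $m>\gamma/\beta$ steps of length $\gamma/m$.
\item The operator $T$ is Lipschitz continuous on bounded sets, $\theta\in{]0,1[}$, and $\tau_j$ is the first of the numbers $(\gamma-s_j)2^{-i}$, $i=0,1,2,\ldots$, for which~\eqref{eq:test} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\theta=\gamma/(m\beta)$. For (ii), fix $\bar x=\bar u+\gamma\bar a$ as in the previous proof and set $R:=\|x_0-\bar x\|$. Suppose that the iterations before the $k$-th have been completed. By~\eqref{eq:Fejer} and~\eqref{eq:bounded}, $\|u_k-\bar u\|^2+\gamma^2\|a_k-\bar a\|^2\leq R^2$. Let $v^j$ be a point reached in the $k$-th path. Lemma~\ref{l:path}, applied to the part of the path that ends at $v^j$, gives
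$$\|v^j-\bar u+s_j(a_k-\bar a)\|^2\leq\|u_k-\bar u\|^2+s_j^2\|a_k-\bar a\|^2\leq R^2$$
(for $j=0$ this is trivial). Hence $\|v^j-\bar u\|\leq2R$. Now, $\bar u=J_{\tau B}(\bar u-\tau T(\bar u)-\tau\bar a)$ for every $\tau>0$, and resolvents are nonexpansive. Therefore, every trial point for $v^{j+1}$ lies in the closed ball with center $\bar u$ and radius
$$3R+\gamma\sup\{\|T(v)-T(\bar u)\|:\|v-\bar u\|\leq2R\}.$$
This ball does not depend on $k$ or $j$. Let $L>0$ be a Lipschitz constant of $T$ on it. By Proposition~\ref{p:smooth}(i), every trial stepsize not larger than $\theta/L$ is accepted. So each step either ends the path or is longer than $\theta/(2L)$. Consequently, the $k$-th iteration is completed, with $m_k\leq1+2\gamma L/\theta$.
\end{proof}

\begin{remark}
(i) The bound~\eqref{eq:rate} does not involve $\beta$. If $\|x_0-\bar u\|\leq R$ and $\gamma=R/G$, then $\|u_0-\bar u\|\leq2R$ and the bound is at most $4RG/N$. With the smallest $m$ allowed in Corollary~\ref{c:rules}(i), accuracy $\varepsilon\leq RG$ costs $O(RG/\varepsilon)$ resolvents of $A$ and $O(RG/\varepsilon+R^2/(\beta\varepsilon))$ forward-backward steps. In~\eqref{eq:DY}, every forward-backward step requires a resolvent of $A$.\\
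(ii) The forward steps themselves remain short. For $m=1$, the parameter range in~\cite[Theorem~3.3]{AT} is wider than ours. The gain comes from letting $m$ grow.\\
(iii) Inequality~\eqref{eq:key} implies that $(u-v)/\gamma-a$ is an $\epsilon$-subgradient of $\psi$ at $v$, with $\epsilon=\|u-v\|^2/(2\gamma)$. This is the borderline case of the relative error criterion of Solodov and Svaiter~\cite{SolodovSvaiter}. Here it holds automatically.
\end{remark}

We turn to the composite problem of finding $(\bar u,\bar y)\in\Hi\times\Gi$ such that
\begin{equation}\label{eq:composite}
\bar y\in A(M\bar u)\quad\text{and}\quad-M^*\bar y\in(B+T)(\bar u),
\end{equation}
where $A$ now acts on $\Gi$ and $M:\Hi\to\Gi$ is bounded and linear. For $m=1$, the algorithm below is the primal-dual Davis--Yin method, see~\cite{RandProx,Salim}. We reduce it to~\eqref{eq:MDY} by a device of O'Connor and Vandenberghe~\cite{OV}.

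\begin{theorem}[Multirate primal-dual splitting]\label{t:composite}
Let $A:\Gi\setto\Gi$ be maximally monotone, let $T$ be $\beta$-cocoercive, and let $(\bar u,\bar y)$ solve~\eqref{eq:composite}. Take $\gamma,\sigma>0$ with $\gamma\sigma\|M\|^2\leq1$, an integer $m\geq1$, and $\tau:=\gamma/m$. Given $(u_0,y_0)\in\Hi\times\Gi$, let
\begin{equation}\label{eq:MPD}
\left\{\begin{aligned}
v_k&=\bigl(J_{\tau B}\circ(\Id-\tau T-\tau M^*y_k)\bigr)^m(u_k),\\
y_{k+1}&=J_{\sigma A^{-1}}(y_k+\sigma Mv_k),\\
u_{k+1}&=v_k-\gamma M^*(y_{k+1}-y_k).
\end{aligned}\right.
\end{equation}
\begin{enumerate}[(i)]
\item If $\tau<\beta$, then $(u_k,y_k)_{k\in\N}$ converges weakly to a solution of~\eqref{eq:composite}.
\item Suppose that $\tau\leq\beta$, $m\geq2$, $g=0$, and $h$ is $\mu$-strongly convex with $\mu>0$. Let $\chi\geq1$ be such that
\begin{equation}\label{eq:chi}
\|y_k-\bar y\|^2\leq\chi\gamma\sigma\|M^*(y_k-\bar y)\|^2\quad\forall k\in\N.
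\end{equation}
Then $V_k:=\|u_k-\bar u\|^2+\frac\gamma\sigma\|y_k-\bar y\|^2$ satisfies
\begin{equation}\label{eq:linear}
V_k\leq(1+\rho)^{-k}V_0,\quad\text{where}\quad\rho:=\frac12\min\Bigl\{\gamma\mu,\frac{\beta}{4\chi(\beta+\gamma)}\Bigr\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E:=((\gamma\sigma)^{-1}\Id-MM^*)^{1/2}$, and define $K:\Hi\times\Gi\to\Gi$ by $K(x,z):=Mx+Ez$. Then $KK^*=(\gamma\sigma)^{-1}\Id$. On $\Hi\times\Gi$, consider
$$\widetilde A:=K^*\circ A\circ K,\qquad\widetilde g(x,z):=g(x)+\iota_{\{0\}}(z),\qquad\widetilde h(x,z):=h(x).$$
Given $\widetilde x\in\Hi\times\Gi$, the point $y:=J_{\sigma A^{-1}}(\sigma K\widetilde x)$ satisfies
$$y\in A(K\widetilde x-y/\sigma)=A\bigl(K(\widetilde x-\gamma K^*y)\bigr).$$
Hence, the monotone operator $\widetilde A$ is maximally monotone, and $J_{\gamma\widetilde A}(\widetilde x)=\widetilde x-\gamma K^*y$.

For $k\geq0$, put $\widetilde x_{k+1}:=(v_k,0)+\gamma K^*y_k$. Since $\sigma K\widetilde x_{k+1}=y_k+\sigma Mv_k$, we get
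$$\widetilde u_{k+1}:=J_{\gamma\widetilde A}(\widetilde x_{k+1})=\bigl(u_{k+1},\gamma E(y_k-y_{k+1})\bigr),\qquad\widetilde a_{k+1}:=\frac{\widetilde x_{k+1}-\widetilde u_{k+1}}{\gamma}=K^*y_{k+1}.$$
The path for $\widetilde g$ and $\widetilde h$ from $\widetilde u_{k+1}$, with shift $\widetilde a_{k+1}$ and $m$ steps of length $\tau$, ends at $(v_{k+1},0)$. So $(\widetilde x_k)_{k\geq1}$ is generated by~\eqref{eq:MDY} with $\lambda_k=1$. The corresponding set~\eqref{eq:Omega} consists of the points $(u,0)+\gamma K^*y$ such that $(u,y)$ solves~\eqref{eq:composite}.

(i): By Corollary~\ref{c:rules}(i), there is a solution $(u,y)$ such that $\widetilde u_k\wto(u,0)$ and $\widetilde a_k\wto K^*y$. Then $u_k\wto u$ and $y_k=\gamma\sigma K\widetilde a_k\wto y$.

(ii): Fix $k$ and set $r:=M^*(y_k-\bar y)$. Let
$$Q:=\|(v_k-\bar u,0)+\gamma K^*(y_k-\bar y)\|^2=\|v_k-\bar u\|^2+2\gamma\langle r,v_k-\bar u\rangle+\frac\gamma\sigma\|y_k-\bar y\|^2.$$
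This is the squared distance from $\widetilde x_{k+1}$ to $(\bar u,0)+\gamma K^*\bar y$. The monotonicity of $\widetilde A$, used as in~\eqref{eq:bounded}, gives the first of the inequalities
\begin{equation}\label{eq:Q}
V_{k+1}\leq Q\leq2\Bigl(\|v_k-\bar u\|^2+\frac\gamma\sigma\|y_k-\bar y\|^2\Bigr),
\end{equation}
and the second one is clear from the definition of $Q$.

Next, we apply Lemma~\ref{l:path} in $\Hi$, with $\theta=1$ and $y=\bar u$, to the path $v^0,\ldots,v^m$ from $u_k$ to $v_k$. Write $t_j:=T(v^j)-T(\bar u)$. Since $g=0$ and $T(\bar u)=-M^*\bar y$, we have $d_j=-\tau(t_j+r)$ and
$$h(v_k)-h(\bar u)+\langle M^*y_k,v_k-\bar u\rangle\geq\frac\mu2\|v_k-\bar u\|^2+\langle r,v_k-\bar u\rangle.$$
Also, $2D_h(\bar u,v^j)\geq\beta\|t_j\|^2$ by Proposition~\ref{p:smooth}(ii). Adding $\frac\gamma\sigma\|y_k-\bar y\|^2$ to both sides of~\eqref{eq:key}, we arrive at
\begin{equation}\label{eq:QV}
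Q+\gamma\mu\|v_k-\bar u\|^2+\sum_{j=0}^{m-1}\bigl(\tau\beta\|t_j\|^2+j\tau^2\|t_j+r\|^2\bigr)\leq V_k.
\end{equation}
We minimize each term of the sum over $t_j$. As $m(m-1)/2\geq m^2/4$, the sum is at least
$$\sum_{j=0}^{m-1}\frac{j\tau^2\beta}{\beta+j\tau}\|r\|^2\geq\frac{\beta\gamma^2}{4(\beta+\gamma)}\|r\|^2\geq\frac{\beta}{4\chi(\beta+\gamma)}\cdot\frac\gamma\sigma\|y_k-\bar y\|^2,$$
where the last step is~\eqref{eq:chi}. Combining this with~\eqref{eq:Q} and~\eqref{eq:QV}, we conclude that $(1+\rho)V_{k+1}\leq(1+\rho)Q\leq V_k$.
\end{proof}

\begin{remark}
For $M=\Id$ and $\sigma=1/\gamma$, algorithm~\eqref{eq:MPD} is~\eqref{eq:MDY} with $\lambda_k=1$ and $a_k=y_k$ for $k\geq1$, and~\eqref{eq:chi} holds with $\chi=1$. In this case both terms of $\rho$ have the right order for $\gamma\geq\beta$. Indeed, if $A=0$ and $T=\mu\Id$, then $u_k$ is multiplied in each iteration by $(1-\tau\mu)^m\geq1-\gamma\mu$. If $A=N_{\{0\}}$ and $T=\Id/\beta$, then $y_k$ is multiplied by $1-\frac\beta\gamma\bigl(1-(1-\tau/\beta)^m\bigr)\geq1-\beta/\gamma$.
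\end{remark}

\section{An application and some counterexamples}\label{s:examples}

We first specialize Theorem~\ref{t:composite} to distributed optimization. We then show that the convergence results depend both on the form of the inner loop and on the structure of the operators.

\subsection{Local gradient steps in distributed optimization}

Suppose that $n\geq2$ agents want to find the minimizer $x^\star$ of $h_1+\cdots+h_n$. Agent $i$ knows only $h_i:\Hi\to\R$, which is $\mu$-strongly convex and has a $\frac1\beta$-Lipschitz continuous gradient. Let $\kappa:=1/(\beta\mu)$. No relation between the functions is assumed.

A round of communication is a multiplication by a symmetric positive semidefinite matrix $W\in\R^{n\times n}$, such as a scaled graph Laplacian. We assume that its kernel is spanned by $\mathbf 1=(1,\ldots,1)^\top$, that its largest eigenvalue is $1$, and that its smallest positive eigenvalue is $1/\chi$. Starting from $u_0\in\Hi^n$ and $a_0=0$, the agents iterate
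\begin{equation}\label{eq:local}
\left\{\begin{aligned}
v_{k,i}&=(\Id-\beta\nabla h_i-\beta a_{k,i})^m(u_{k,i}),\quad i=1,\ldots,n,\\
u_{k+1}&=v_k-Wv_k,\\
a_{k+1}&=a_k+\tfrac1{m\beta}Wv_k.
\end{aligned}\right.
\end{equation}
For $W=I-\frac1n\mathbf 1\mathbf 1^\top$ we have $\chi=1$. Then~\eqref{eq:local} is SCAFFOLD~\cite[Algorithm~1, Option~II]{Scaffold} with exact gradients, full participation and global stepsize $1$; in the notation of that paper, $a_{k,i}=c-c_i$. For general $W$, it is a form of local exact diffusion~\cite{LED}.

\begin{corollary}\label{c:scaffold}
For every $m\geq2$, the points $u_{k,i}$ in~\eqref{eq:local} converge linearly to $x^\star$. If $m=\max\{2,\lceil\sqrt{\kappa/\chi}\,\rceil\}$, then
$$\sum_{i=1}^n\|u_{k,i}-x^\star\|^2\leq\Bigl(1+\frac1{8\sqrt{\kappa\chi}+24\chi}\Bigr)^{-k}\sum_{i=1}^n\bigl(\|u_{0,i}-x^\star\|^2+\chi m^2\beta^2\|\nabla h_i(x^\star)\|^2\bigr).$$
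Hence, accuracy $\varepsilon$ is reached after $O((\sqrt{\kappa\chi}+\chi)\log(1/\varepsilon))$ rounds of communication and $O((\kappa+\chi)\log(1/\varepsilon))$ gradient evaluations per agent.
\end{corollary}

\begin{proof}
We use Theorem~\ref{t:composite}(ii) on $\Hi^n$, with $h(x)=\sum_ih_i(x_i)$, $A=N_{\{0\}}$, $M=W^{1/2}$, $\gamma=m\beta$, $\sigma=1/\gamma$ and $y_0=0$. Here $J_{\sigma A^{-1}}=\Id$, so~\eqref{eq:MPD} becomes~\eqref{eq:local} with $a_k=My_k$, and $y_k\in\ran M$ for all $k$. Let $\bar u=(x^\star,\ldots,x^\star)$. Since $\sum_i\nabla h_i(x^\star)=0$, there is $\bar y\in\ran M$ with $M\bar y=-\nabla h(\bar u)$, and $(\bar u,\bar y)$ solves~\eqref{eq:composite}. On $\ran M$ we have $\|y\|^2\leq\chi\|My\|^2$. This gives~\eqref{eq:chi}, as well as $\|\bar y\|^2\leq\chi\|\nabla h(\bar u)\|^2$. So~\eqref{eq:linear} holds with
$$1/\rho=\max\{2\kappa/m,\ 8\chi(m+1)\}.$$
The stated value of $m$ satisfies $\sqrt{\kappa/\chi}\leq m\leq\sqrt{\kappa/\chi}+2$. Therefore, $1/\rho\leq8\sqrt{\kappa\chi}+24\chi$ and $m/\rho=O(\kappa+\chi)$.
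\end{proof}

For $\kappa\geq\chi$, the number of rounds has the order $\sqrt{\kappa\chi}\log(1/\varepsilon)$ of the worst-case lower bounds in~\cite{ArjevaniShamir,Scaman}. This is the order obtained in expectation in~\cite{ProxSkip}.

\subsection{Truncating the inner loop of ADMM}

Consider the minimization of $g(v)+f(Mv)$, with $\|M\|<1$. It is common to stop the inner solver of ADMM early and to start it at the previous iterate~\cite[Section~4.3]{Boyd}. With penalty parameter $1$ and $m$ forward-backward steps per subproblem, this gives
\begin{equation}\label{eq:admm}
\left\{\begin{aligned}
v_{k+1}&=F_k^m(v_k),\quad\text{where }F_k(v):=\prox_g\bigl(v-M^*(Mv-z_k+y_k)\bigr),\\
z_{k+1}&=\prox_f(Mv_{k+1}+y_k),\\
y_{k+1}&=y_k+Mv_{k+1}-z_{k+1}.
\end{aligned}\right.
\end{equation}
Suppose that the spaces are finite-dimensional, that $M$ is injective and that a primal-dual solution exists. For $m=1$, \eqref{eq:admm} is the linearized ADMM, which converges~\cite{ZBO}. As $m\to\infty$ it becomes the exact ADMM, which also converges~\cite{EB}. We show that every intermediate value of $m$ can fail. As in~\cite{Goujaud}, we look for an orbit that rotates at a constant speed.

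\begin{theorem}\label{t:admm}
For every $m\geq2$, there are a closed convex set $C\subset\R^4$ with $0\in\operatorname{int}C$, a subspace $U\subset\R^6$, an injective linear map $M:\R^4\to\R^6$ with $\|M\|<1$, and a starting point such that the following holds. The sequence $(v_k)_{k\in\N}$ generated by~\eqref{eq:admm} with $g=\iota_C$ and $f=\iota_U$ does not converge, and the distance from $Mv_k$ to $U$ is a positive constant.
\end{theorem}

\begin{proof}
We begin by choosing the parameters. Let
$$S:=\frac14\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad Q_j:=\sum_{i=0}^{j-1}(I-S)^i=n_j\begin{pmatrix}1&-r_j\\-r_j&1\end{pmatrix}.$$
The eigenvalues of $S$ are $3/4$ and $1/4$, and
$$n_j(1-r_j)=\sum_{i<j}(1/4)^i,\qquad n_j(1+r_j)=\sum_{i<j}(3/4)^i.$$
The ratio of the second sum to the first increases strictly from $1$ towards $3$. Hence $1=n_1<n_2<\cdots$ and $0=r_1<r_2<\cdots<1/2$. Fix $r\in{]r_{m-1},r_m[}$ and set
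$$\eta:=\frac{r(r_m-r)}{1-rr_m}\in\Bigl]0,\frac1{12}\Bigr[,\qquad\nu:=\frac\eta2.$$
Choose $\omega\in\C$ with $|\omega|=1$ such that $\zeta:=1-\bar\omega$ satisfies
$$|\zeta|^2=\frac{\nu^2}{(1-\eta)(1+\nu)}<\frac1{500}.$$
Then $\omega\neq1$ and $\zeta+\bar\zeta=|\zeta|^2$. For $\xi:=(1+\nu)\omega-1=\omega(\zeta+\nu)$, we obtain
\begin{equation}\label{eq:xi}
|\xi|^2=\nu^2+(1+\nu)|\zeta|^2=\frac{\eta\nu(1-\nu)}{1-\eta}.
\end{equation}
Using~\eqref{eq:xi} and the identity $\zeta(1+\zeta)=(\zeta+\nu)(\zeta+1-\nu)-\nu(1-\nu)$, we compute
\begin{align*}
Z:=(1+\zeta)\Bigl(1-\frac{\eta\zeta}{\zeta+\nu}\Bigr)&=(1-\eta)(1+\zeta)+\eta\nu+(1-\eta)(\bar\zeta+\nu)\\
&=(1-\eta)(1+|\zeta|^2)+\nu.
\end{align*}
So $Z$ is real and $Z>11/12$. Define $\delta>0$ by $\delta^2n_m(1-rr_m)Z=|\zeta|^2$, and set $p:=\delta(1,r)^\top$ and $w:=Q_mp$. Then $\|p\|^2<1/4$, and
\begin{equation}\label{eq:pw}
p_1w_1=|\zeta|^2/Z,\qquad p_2w_2=-\eta\,p_1w_1.
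\end{equation}

We now define the problem, identifying $\R^4$ with $\C^2$ and $\R^6$ with $\C\times\C^2$. The matrix $S-pp^\top$ is positive definite; let $E$ be its square root. Put
$$C:=\{v\in\C^2:|v^{(2)}|\leq1\},\qquad U:=\{0\}\times\C^2,\qquad Mv:=(p^\top v,Ev),$$
where $v^{(2)}$ is the second coordinate of $v$. Since $M^*M=S$, the map $M$ is injective and $\|M\|^2=3/4$. With $q:=-\xi/w_2\neq0$, the starting point is
$$v_0:=\Bigl(-\frac{qw_1}{\omega-1},\,1\Bigr),\qquad z_0:=(0,Ev_0),\qquad y_0:=(q-p^\top v_0,\,0).$$
We have $1=-qw_2/\xi$ and $\omega-1=\omega\zeta$. So~\eqref{eq:pw} and the definition of $Z$ give
\begin{equation}\label{eq:pv}
p^\top v_0=-\frac{q\,p_1w_1}{\omega\zeta}\Bigl(1-\frac{\eta\zeta}{\zeta+\nu}\Bigr)=-\frac{q\bar\zeta}{\omega(1+\zeta)}=q\,\frac{\omega-1}{2\omega-1}\neq0.
\end{equation}

It remains to compute one iteration. Here $F_0(v)=P_C(v-S(v-v_0)-qp)$. As long as no projection has been active, the argument of $P_C$ in the $j$-th step is $v_0-qQ_jp$. Its second coordinate is
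$$1-c_j\xi,\quad\text{where}\quad c_j:=\frac{n_j(r-r_j)}{n_m(r_m-r)}.$$
Let $1\leq j<m$. Then $c_j>0$ and $c_j\eta\leq r^2/(1-rr_m)<1/3$. By~\eqref{eq:xi},
$$(1+c_j)|\xi|^2\leq\nu\,\frac{\eta+1/3}{1-\eta}<\nu.$$
From $|1+\xi|=1+\nu$ we get $2\re\xi=2\nu+\nu^2-|\xi|^2$, and so
$$|1-c_j\xi|^2=1-c_j\bigl(2\nu+\nu^2-(1+c_j)|\xi|^2\bigr)<1.$$
Thus, the first $m-1$ projections are inactive. In the last step, the argument of $P_C$ is $v_0-qw=(\omega v_0^{(1)},(1+\nu)\omega)$. Its projection is $v_1=\omega v_0$, and it follows that $z_1=\omega z_0$. By~\eqref{eq:pv}, the first component of $y_0$ is $q\omega/(2\omega-1)$, and that of $y_1$ is
$$\frac{q\omega}{2\omega-1}+\omega\,p^\top v_0=\frac{q\omega^2}{2\omega-1}.$$
The other components vanish, so $y_1=\omega y_0$. Iteration~\eqref{eq:admm} commutes with multiplication by $\omega$. Hence $v_k=\omega^kv_0$ for all $k$, and the distance from $Mv_k$ to $U$ equals $|p^\top v_0|>0$.
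\end{proof}

\subsection{General monotone operators}

In Theorem~\ref{t:main} the operator $A$ is arbitrary, but $B$ and $T$ come from convex functions. Both restrictions are needed. Below we identify $\R^2$ with $\C$. Multiplication by $c\in\C$ is maximally monotone if $\re c\geq0$, and it is $\beta$-cocoercive if $c\neq0$ and $\re(1/c)\geq\beta$.

\begin{example}\label{ex:T}
Fix $\beta>0$ and any inner stepsize $\tau>0$, and let $\gamma=m\tau$. Take $A=N_{\{0\}}$ and $B=0$. Let $T$ be multiplication by $c$, where $1/c=\beta-2i\gamma/(3\pi)$, so that $T$ is $\beta$-cocoercive. The iteration with the inner loop~\eqref{eq:intro} and $\lambda_k=\lambda>0$ is
$$x_{k+1}=(1-\lambda\phi_m)x_k,\quad\text{where}\quad\phi_m:=\frac{1-(1-\gamma c/m)^m}{\gamma c}.$$
As $m\to\infty$, we have $\gamma c\to3\pi i/2$ and $\phi_m\to-2(1+i)/(3\pi)$. So $\re\phi_m<0$ for all large $m$. Then $|x_k|\to\infty$ for every $x_0\neq0$ and every $\lambda>0$.
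\end{example}

For general $B$, the obstruction is not specific to our algorithm. Following Ryu~\cite{Ryu}, we consider \emph{resolvent splittings without lifting}. These are pairs of maps $R,S:\Hi\to\Hi$, computed from their argument by finitely many resolvents of $A$ and $B$ and linear combinations. The stepsizes and the real coefficients do not depend on $A$ and $B$, and it is required that $S(\Fix R)=\zer(A+B)$ for all maximally monotone $A$ and $B$. The next result extends the necessity of equal stepsizes in~\cite[Theorem~2]{Ryu} from one evaluation of each resolvent to any finite number.

\begin{proposition}\label{p:impossible}
Let $(R,S)$ be a resolvent splitting without lifting on $\R^2$ that uses the resolvents $J_{\gamma_iA}$ and $J_{\tau_jB}$. Suppose that all orbits of $R$ converge whenever $A$ and $B$ are maximally monotone and $\zer(A+B)\neq\emptyset$. Then $\gamma_i=\tau_j$ for some $i$ and $j$.
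\end{proposition}

\begin{proof}
Let $A$ and $B$ be multiplication by $a$ and $b$, with $\re a\geq0$ and $\re b\geq0$. Then $R$ and $S$ are multiplication by numbers $r(a,b)$ and $s(a,b)$, which are real polynomials in the quantities $(1+\gamma_ia)^{-1}$ and $(1+\tau_jb)^{-1}$. Convergence implies $|r(a,b)|\leq1$.

Let $a$ be purely imaginary. For $b=-a$ we have $\zer(A+B)=\C$, so $r(a,-a)=1$ and $s(a,-a)\neq0$. For $b\neq-a$ close to $-a$, with $\re b\geq0$, we have $\zer(A+B)=\{0\}$ and $s(a,b)\neq0$, so $r(a,b)\neq1$. Consequently,
$$r(a,-a+t)=1-ct^\ell+O(|t|^{\ell+1})$$
for some $c\neq0$ and $\ell\geq1$. Since $|r|\leq1$, we must have $\re(ce^{i\ell\vartheta})\geq0$ for all $|\vartheta|\leq\pi/2$. This forces $\ell=1$ and $c>0$.

We have shown that the rational function $\Phi(a):=-\frac{\partial r}{\partial b}(a,-a)$ is real and positive on the imaginary axis. Its coefficients are real, so $\Phi(-a)=\Phi(a)$ on that axis, and hence everywhere. By the chain rule, each term of $\partial r/\partial b$ contains a factor $(1+\tau_jb)^{-2}$, so $\Phi$ vanishes at infinity. As $\Phi$ is not identically zero, it has a pole. Its poles lie among the negative numbers $-1/\gamma_i$ and the positive numbers $1/\tau_j$, and they are symmetric about the origin. The claim follows.
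\end{proof}

In particular, for $m\geq2$, $T=0$ and a constant relaxation parameter, the conclusion of Theorem~\ref{t:main}(i) fails for~\eqref{eq:intro} with some maximally monotone $A$ and $B$. Averaging the inner iterates with fixed weights cannot repair this.

\section{Conclusions}\label{s:conclusions}

When $B$ is a subdifferential and $T$ is a gradient, the cocoercivity constant need not restrict the stepsize used for $A$ in the Davis--Yin algorithm. It only determines into how many pieces the forward-backward step has to be divided. This gives convergence for every stepsize, a backtracking rule that leaves the resolvent of $A$ unchanged, and accelerated communication for SCAFFOLD without randomization. The counterexamples show that the result does not extend to general monotone operators, nor to the usual truncation of ADMM. We have not determined the exact ranges of the inner stepsize and of the relaxation parameters for $m\geq2$, and we have not treated stochastic gradients.

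\end{document}
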